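\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\newcommand{\oo}{\otimes}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\pair}[2]{\langle #1,#2^{\vee}\rangle}
\newcommand{\up}[1]{\lceil #1\rceil}
\newcommand{\dn}[1]{\lfloor #1\rfloor}
\def\kk{{\mathbf k}}
\def\PP{{\mathbf P}}
\def\lra{\longrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Cohomology of line bundles on flag varieties near a wall}
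\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which cohomology groups of a line bundle on a flag variety are non-zero in characteristic $p>0$. Gao and Raicu solved this problem for the incidence correspondence, which accounts for a rank two sublattice of the weights of $\SL_n$. For all $n$ and $p$, we extend their criterion to a full-dimensional cone of weights, and we compute the Castelnuovo--Mumford regularity of the corresponding Weyl functors of the cotangent sheaf on projective space. We then consider simple groups of any type. Let $x$ be a $\rho$-shifted weight and $q$ a power of $p$, such that $x/q$ is close to at most one wall of the affine Weyl group. We prove that $x$ has cohomology in a given degree if and only if one of the two roundings of $x/q$ does. In the lowest alcoves this becomes a pair of explicit inequalities, of the kind found by Griffith for $\SL_3$. Examples for $\SL_4$ show that the hypotheses cannot be dropped. The proofs combine multigraded regularity with the Frobenius direct image of the Steinberg line bundle, and use derived localization to reach the intermediate degrees.
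\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\kk$ be an algebraically closed field of characteristic $p>0$, let $G$ be a simple simply connected group over $\kk$ of rank $r\geq 2$, and let $\mc{B}=G/B$ be its flag variety, of dimension $N$. The Borel--Weil--Bott theorem fails over $\kk$, and it is a long-standing problem to decide in which degrees a line bundle on $\mc{B}$ has cohomology. The answer is classical for $H^0$ and $H^N$, and it is due to Andersen for $H^1$ and $H^{N-1}$ \cite{And79}. For the other degrees one has consequences of the Andersen--Haboush theorem \cite{And80,Hab}, results for generic weights \cite{And86}, and calculations in rank two \cite{Gri,And81,AK}; see \cite[Remark~4.9]{And22}. In higher rank, Gao and Raicu gave a complete answer for the incidence correspondence $X$ of points and hyperplanes \cite{GR}. The cohomology characters on $X$ were later found by Kyomuhangi, Marangone, Raicu and Reed \cite{KMRR24,KMRR26}, and a related vanishing theorem on the complete flag variety appears in \cite{BRRS}. Our goal is to extend the criterion of \cite{GR} in two directions: to the complete flag variety of $\SL_n$ in every characteristic, and to every wall of every root system when $p$ is large.

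\medskip

\noindent{\bf (Non-)vanishing on the complete flag variety.} Let $G=\SL_n$ with $n\geq 3$, and let $\omega_1,\dots,\omega_{n-1}$ be the fundamental weights. Consider a partition $\lambda=(\lambda_1,\dots,\lambda_{n-1})$ with $\lambda_{n-1}=0$, and let $m_i=\lambda_i-\lambda_{i+1}$ for $1\leq i\leq n-2$. We assume that $m_1\geq 1$, and define $t$ and $q=p^k$ by
\begin{equation}\label{eq:tq}
 tq\leq m_1<(t+1)q,\qquad 1\leq t<p.
\end{equation}
If $p\geq n-2$ we let $q_0=q$. Otherwise we let $q_0$ be the largest power of $p$ not exceeding $\max\{1,4q/(n-1)\}$. Note that $q_0=q$ for every $p$ when $n\leq 5$.

\begin{theorem}\label{thm:main}
Suppose that $m_i<q_0$ for all $i\geq 2$, and that $(n-2)\lambda_2\leq\lambda_1$. For $a\geq\lambda_1+n-1$, the line bundle
\[\mc{L}=\mc{O}_{\mc{B}}(-a\omega_1+m_{n-2}\omega_2+\cdots+m_1\omega_{n-1})\]
has the following properties.
\begin{enumerate}
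 \item $H^{n-2}(\mc{B},\mc{L})=0$ if and only if $a>(t+n-2)q$.
 \item $H^{n-1}(\mc{B},\mc{L})=0$ if and only if $a=\lambda_1+n-1>(t+n-2)q$.
 \item $H^i(\mc{B},\mc{L})=0$ for $i\neq n-2,n-1$.
\end{enumerate}
\end{theorem}

When $\lambda=(d)$ the hypotheses on $\lambda$ are automatic, and $\mc{L}$ is the pull-back of $\mc{O}_X(-a,d)$. Serre duality on $X$ turns this special case into \cite[Theorem~1.1]{GR}. (Part (2) includes the case $q=1$, which occurs in the proof given there, although not in the statement.) In general the hypotheses hold whenever $p^2(n-1)\lambda_2\leq m_1$, so the theorem covers a cone of full dimension $n-1$ in the Picard group. For $\SL_4$ they amount to the single inequality $m_2<q$.

\medskip

\noindent{\bf Weyl functors of the cotangent sheaf.} Let $\mc{R}=\Omega^1_{\PP}(1)$ be the tautological subsheaf on $\PP=\PP^{n-1}$. We write $\bb{S}_{\lambda}$ for the Schur functor and $\bb{W}_{\lambda}\mc{R}=(\bb{S}_{\lambda}(\mc{R}^{\vee}))^{\vee}$ for the \defi{Weyl functor}, so that $\bb{W}_{(d)}\mc{R}=D^d\mc{R}$ is a divided power. By \cite[Theorem~1.3]{GR}, if $tq$ is the leading term in the $p$-adic expansion of $d\geq 1$, then
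\begin{equation}\label{eq:GR}
 \reg(D^d\mc{R})=(t+n-2)q-n+2.
\end{equation}
We use this formula as the base case for the next result, from which Theorem~\ref{thm:main} will follow.

\begin{theorem}\label{thm:reg}
With notation as in \eqref{eq:tq}, let $\sigma=\sum_{i=1}^{n-2}\left(\dn{m_i/q}+1\right)$. We have
\[\reg(\bb{W}_{\lambda}\mc{R})\geq q\sigma-n+2,\]
and equality holds in each of the following cases:
\begin{enumerate}
 \item[(a)] $m_i<q_0$ for all $i\geq 2$ (so that $\sigma=t+n-2$);
 \item[(b)] $\sigma\leq p$.
\end{enumerate}
\end{theorem}

\medskip

\noindent{\bf Groups of arbitrary type.} We return to a general $G$, with simple roots $\alpha_i$, fundamental weights $\omega_i$, and $\rho=\sum\omega_i$. We write a weight as $x=\sum x_i\omega_i=(x_1,\dots,x_r)$, and we set
\[H^i[x]=H^i(\mc{B},\mc{O}(x-\rho)).\]
For a power $q$ of $p$, we let $\up{x/q}$ and $\dn{x/q}$ be the weights obtained by rounding every $x_i/q$ up, respectively down. The \defi{walls} are the hyperplanes $\pair{-}{\alpha}=kp$, with $\alpha>0$ and $k\in\bb{Z}$. Let $h$ be the Coxeter number, let $c$ be the largest of the numbers $\pair{\omega_i}{\alpha}$, and let
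\[M=cN+h.\]
We say that the wall $\pair{-}{\alpha}=kp$ is \defi{near} a real weight $\xi$ if $|\pair{\xi}{\alpha}-kp|<M$.

\begin{theorem}\label{thm:one-wall}
Let $x$ be a weight and let $q$ be a power of $p$. If at most one wall is near $x/q$, then for every $i$ we have
\begin{equation}\label{eq:law}
 H^i[x]\neq 0\quad\Longleftrightarrow\quad H^i\big[\up{x/q}\big]\neq 0\ \text{ or }\ H^i\big[\dn{x/q}\big]\neq 0.
\end{equation}
\end{theorem}

The implication ``$\Longleftarrow$'' holds with no hypothesis and is due to Andersen \cite{And80}, so our contribution is the converse. There is no restriction on the size of $x$, on its Weyl chamber, or on the degree~$i$. The hypothesis forces $p\geq 2M$. It depends only on $x$ modulo $pq$, and for a fixed root system it excludes a proportion $O(1/p^2)$ of the residue classes. In the lowest alcoves we obtain a closed answer.

\begin{theorem}\label{thm:explicit}
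Let $x$ be a weight, $q$ a power of $p$, and $\beta$ a positive root, with $\beta^{\vee}=\sum b_i\alpha_i^{\vee}$. Suppose that
\[|\pair{x}{\alpha}|\leq pq\ \text{ for all }\alpha>0,\qquad |\pair{x}{\alpha}|\geq Mq\ \text{ for all }\alpha>0\text{ with }\alpha\neq\beta.\]
If $\ell$ is the number of positive roots $\alpha\neq\beta$ with $\pair{x}{\alpha}<0$, then:
\begin{enumerate}
 \item $H^{\ell}[x]\neq 0$ if and only if $\sum b_i\up{x_i/q}>0$.
 \item $H^{\ell+1}[x]\neq 0$ if and only if $\sum b_i\dn{x_i/q}<0$.
 \item $H^i[x]=0$ for $i\neq\ell,\ell+1$.
\end{enumerate}
\end{theorem}

To compare this with Theorem~\ref{thm:main}, take $\beta$ to be the highest root of $\SL_n$ and $\mc{L}=\mc{O}(x-\rho)$. The inequality in (1) then reads $a\leq(t+n-2)q$. The thresholds of Griffith and of Gao--Raicu are therefore instances of one inequality, which makes sense for any root.

\medskip

\noindent{\bf The role of the hypotheses.} The simplest conceivable answer to the vanishing problem would be that all non-vanishing comes from characteristic zero by rounding:
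\begin{itemize}
 \item[$(*)$] $H^i[x]\neq 0$ if and only if, for some power $q\geq 1$ of $p$, one of the weights $\up{x/q}$, $\dn{x/q}$ has non-zero $H^i$ in characteristic zero.
\end{itemize}
Example~\ref{ex:alcove} shows that $(*)$ is false for $\SL_4$ and every odd $p$. It also shows that $p$ cannot be replaced by $p+1$ in Theorem~\ref{thm:reg}(b) or in the bound $pq$ of Theorem~\ref{thm:explicit}. Example~\ref{ex:two-walls} shows that Theorem~\ref{thm:one-wall} fails if two nearby walls are allowed. We do not have a general criterion near several walls, and we do not know whether one can take $q_0=q$ in Theorems~\ref{thm:main} and~\ref{thm:reg} for all $n$ and $p$.

\section{Preliminaries}\label{sec:prelims}

We follow the conventions of \cite{Jan}, so that $\mc{O}(\nu)$ is globally generated when $\nu$ is dominant. For such $\nu$ we let $|\nu|=\nu_1+\cdots+\nu_r$. A weight $x$ is \defi{regular} if $\pair{x}{\alpha}\neq 0$ for all roots $\alpha$, and $\ell(x)$ denotes the number of $\alpha>0$ with $\pair{x}{\alpha}<0$. Serre duality takes the form
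\begin{equation}\label{eq:Serre}
 H^i[x]^{\vee}\simeq H^{N-i}[-x].
\end{equation}
Since coroots have height less than $h$, for $\alpha>0$ and dominant $\nu$ we have
\begin{equation}\label{eq:estimates}
\begin{gathered}
 0\leq\pair{\up{x/q}-x/q}{\alpha}<h,\qquad 0\leq\pair{x/q-\dn{x/q}}{\alpha}<h,\\
 0\leq\pair{\nu}{\alpha}\leq c|\nu|.
\end{gathered}
\end{equation}

\subsection{Bott's theorem for small weights}

We need a one-sided form of a standard fact.

\begin{lemma}\label{lem:Bott}
Suppose that $\pair{y}{\alpha}\geq -p$ for all $\alpha>0$, or that $\pair{y}{\alpha}\leq p$ for all $\alpha>0$. Then $H^i[y]\neq 0$ if and only if $y$ is regular and $i=\ell(y)$.
\end{lemma}

\begin{proof}
By \eqref{eq:Serre} we may assume the first hypothesis, and we use induction on $\ell(y)$. If some $y_j=0$ then all the cohomology vanishes, and if all $y_j>0$ then Kempf's theorem applies. Otherwise $-p\leq y_j<0$ for some $j$, and $H^i[y]\simeq H^{i-1}[s_jy]$ by \cite[II.5.4]{Jan}. The simple reflection $s_j$ permutes the positive roots other than $\alpha_j$, so $s_jy$ satisfies the same hypothesis and $\ell(s_jy)=\ell(y)-1$.
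\end{proof}

\subsection{The Steinberg line bundle}

Let $F:\mc{B}\lra\mc{B}$ be the absolute Frobenius morphism raising functions to the power $q$. It is finite and flat, and $F^*\mc{O}(\nu)=\mc{O}(q\nu)$. The theorem of Andersen and Haboush \cite{And80,Hab} gives
\begin{equation}\label{eq:AH}
 F_*\mc{O}((q-1)\rho)\simeq\mc{O}^{\oplus q^N}.
\end{equation}
The following is a form of \cite[Proposition~3.3]{And80}.

\begin{lemma}\label{lem:Andersen}
If $H^i[y]\neq 0$ for $y=\up{x/q}$ or for $y=\dn{x/q}$, then $H^i[x]\neq 0$.
\end{lemma}

\begin{proof}
By \eqref{eq:Serre} it suffices to treat $y=\up{x/q}$. We have $x-\rho=q(y-\rho)+\nu$, where $\nu$ and $(q-1)\rho-\nu$ are dominant. Non-zero sections of the two corresponding line bundles give maps
\[\mc{O}\lra F_*\mc{O}(\nu)\lra F_*\mc{O}((q-1)\rho).\]
The composite is non-zero, so it splits by \eqref{eq:AH}. Hence $\mc{O}(y-\rho)$ is a summand of $F_*\mc{O}(x-\rho)$.
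\end{proof}

\subsection{Derived localization}\label{subsec:BMR}

The material here is used only for Theorem~\ref{thm:one-wall}, and we assume that $p>2h$. The \defi{alcoves} are the connected components of the complement of the walls. Each alcove contains a weight, and so does each of its open faces of codimension one \cite[II.6.2--6.3]{Jan}.

Fix a weight $z$ in an alcove. Let $\mc{C}_z$ be the category of coherent twisted crystalline $\mc{D}$-modules on $\mc{B}$ with generalized twist $z-\rho$, as in \cite{BMR}. Its objects are quasi-coherent $\mc{O}$-modules with additional structure, and $\mc{O}(z-\rho)$ is one of them. For $\mc{G}\in D^b(\mc{C}_z)$ and a weight $w$ we write $\mc{G}_w=\mc{G}\oo\mc{O}(w-z)$. We use the following results from \cite[Theorem~3.2 and Section~6.1]{BMR}.
\begin{enumerate}
 \item[(D1)] The functor $R\Gamma$ is an equivalence from $D^b(\mc{C}_z)$ to the bounded derived category of finitely generated $U(\mathfrak{g})$-modules with the generalized Harish-Chandra character of $z-\rho$.
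 \item[(D2)] If $w$ is in the closure of the alcove of $z$, then $R\Gamma(\mc{G}_w)\simeq T(R\Gamma(\mc{G}))$ for an exact (translation) functor $T$.
 \item[(D3)] Let $A^-,A^+$ be adjacent alcoves, with $A^+$ on the positive side of their common wall. Let $u$ be a weight in their common open face, let $w\in A^+$ be a weight, and let $w'\in A^-$ be its mirror image. There is an exact (translation) functor $T'$ and a distinguished triangle
 \[R\Gamma(\mc{G}_{w'})\lra T'(R\Gamma(\mc{G}_u))\lra R\Gamma(\mc{G}_w)\overset{+1}{\lra}.\]
\end{enumerate}
Statements (D2) and (D3) are the $\mc{D}$-module versions of the translation principle \cite[II.7.11]{Jan}.

\section{Frobenius and multigraded regularity}\label{sec:Frobenius}

In this section we prove the vanishing statement on which all of our results rest. Let $\mc{G}$ be a bounded complex of quasi-coherent sheaves on $\mc{B}$, and write $H^i(\mc{G})$ for its hypercohomology. For $m\in\bb{Z}$ we consider the conditions
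\begin{align*}
 (L_m):&\qquad H^i(\mc{G}(\nu))=0\quad\text{ for all dominant }\nu\text{ and all }i<m-|\nu|,\\
 (U_m):&\qquad H^i(\mc{G}(-\nu))=0\quad\text{ for all dominant }\nu\text{ and all }i>m+|\nu|.
\end{align*}
Condition $(U_0)$ is a variant of the multigraded regularity of \cite{MS,HSS}, and the next lemma is the corresponding version of Mumford's lemma.

\begin{lemma}\label{lem:Mumford}
Let $\mu$ be dominant. If $\mc{G}$ satisfies $(L_m)$ then so does $\mc{G}(-\mu)$. If $\mc{G}$ satisfies $(U_m)$ then so does $\mc{G}(\mu)$.
\end{lemma}

\begin{proof}
We may assume that $\mu=\omega$ is a fundamental weight. The Koszul complex on the global sections of $\mc{O}(\omega)$ is exact. It gives a finite right resolution of $\mc{O}(-\omega)$ whose $s$-th term, for $s\geq 0$, is a direct sum of copies of $\mc{O}(s\omega)$. Hence $H^i(\mc{G}(\nu-\omega))=0$ provided that $H^{i-s}(\mc{G}(\nu+s\omega))=0$ for all $s\geq 0$. For $i<m-|\nu|$ this is part of $(L_m)$.

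The dual resolution shows that $H^i(\mc{G}(\omega-\nu))=0$ provided that $H^{i+s}(\mc{G}(-\nu-s\omega))=0$ for all $s\geq 0$. For $i>m+|\nu|$ this is part of $(U_m)$.
\end{proof}

We define $\Phi(\mc{G})=(F^*\mc{G})((q-1)\rho)$, and we note that
\begin{equation}\label{eq:Phi}
 \Phi(\mc{G}(\nu))=\Phi(\mc{G})(q\nu),\qquad \Phi(\mc{O}(y-\rho))=\mc{O}(qy-\rho).
\end{equation}
The key point is that $\Phi$ preserves both conditions, with no loss in $m$.

\begin{proposition}\label{prop:Phi}
If $\mc{G}$ satisfies $(L_m)$, respectively $(U_m)$, then so does $\Phi(\mc{G})$.
\end{proposition}

\begin{proof}
Suppose that the cohomology sheaves of $\mc{G}$ lie in degrees between $a$ and $b$. Since $F$ is flat, the same holds for $\Phi(\mc{G})$ and its twists. We prove the assertion about $(L_m)$ by induction on $m$, for all the twists of $\mc{G}$ at once. There is nothing to prove if $m\leq a$.

We must show that $H^i(\Phi(\mc{G})(\nu))=0$ for $i<m-|\nu|$. For $\nu=0$, this follows because $F_*\Phi(\mc{G})\simeq\mc{G}^{\oplus q^N}$, by \eqref{eq:AH} and the projection formula. For $\nu\neq 0$, choose a fundamental weight $\omega$ such that $\nu-\omega$ is dominant. By definition $\mc{G}(\omega)$ satisfies $(L_{m-1})$, so by induction and \eqref{eq:Phi} the same is true for $\Phi(\mc{G})(q\omega)$. By Lemma~\ref{lem:Mumford}, $\Phi(\mc{G})(\omega)$ also satisfies $(L_{m-1})$. Twisting by $\nu-\omega$, we get
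\[H^i(\Phi(\mc{G})(\nu))=0\quad\text{ for }i<(m-1)-(|\nu|-1),\]
as required.

For $(U_m)$ we use descending induction, the assertion being trivial for $m\geq b+N$. The case $\nu=0$ is as before. If $\nu\neq 0$ and $\omega$ is as above, then $\mc{G}(-\omega)$ satisfies $(U_{m+1})$. Hence so do $\Phi(\mc{G})(-q\omega)$ and $\Phi(\mc{G})(-\omega)$, and twisting by $-(\nu-\omega)$ gives the conclusion.
\end{proof}

\begin{corollary}\label{cor:vanishing}
Let $y=\up{x/q}$. If $\mc{O}(y-\rho)$ satisfies $(L_m)$ then so does $\mc{O}(x-\rho)$. In particular, $H^i[x]=0$ for $i<m$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:Phi}, and then Lemma~\ref{lem:Mumford} with $\mu=qy-x$.
\end{proof}

\section{Weyl functors of the tautological subsheaf}\label{sec:Weyl}

The goal of this section is to prove Theorems~\ref{thm:main} and~\ref{thm:reg}. We take $G=\SL_n$, of rank $r=n-1$, and write $\gamma_j=\alpha_1+\cdots+\alpha_j$. For $a\in\bb{Z}$ we consider the weight
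\[x(\lambda,a)=(1-a,\ m_{r-1}+1,\ \dots,\ m_1+1),\]
so that $\mc{L}=\mc{O}(x(\lambda,a)-\rho)$. By Kempf's theorem, the derived direct image of $\mc{L}$ on $\PP$ is the vector bundle $\bb{S}_{\lambda}(\mc{R}^{\vee})(-a)$. Serre duality on $\PP$ then gives
\begin{equation}\label{eq:P-vs-B}
 H^i(\PP,\bb{W}_{\lambda}\mc{R}(a-n))^{\vee}\simeq H^{r-i}[x(\lambda,a)]\quad\text{ for all }i\in\bb{Z}.
\end{equation}
In particular,
\begin{equation}\label{eq:reg-criterion}
 \reg(\bb{W}_{\lambda}\mc{R})\leq a-n+1\quad\Longleftrightarrow\quad H^{r-1-s}[x(\lambda,a-s)]=0\text{ for }0\leq s\leq r-1.
\end{equation}
Since $x(\lambda,a-s)=x(\lambda,a)+s\omega_1$, the right side holds if $\mc{L}$ satisfies $(L_r)$.

We begin with a rough estimate which does not depend on the characteristic. A closely related bound is proved by a different method in \cite[Section~3]{BRRS}.

\begin{lemma}\label{lem:rough}
Let $1\leq J\leq r$, and let $x=(1-a,x_2,\dots,x_r)$ with $x_2,\dots,x_J\geq 1$. If $u=\sum_{i=2}^J(x_i-1)$ and $a>Ju$, then $H^j[x]=0$ for $j<J$.
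\end{lemma}

\begin{proof}
Let $P$ be the parabolic subgroup whose Levi factor has simple roots $\alpha_1,\dots,\alpha_J$. The Leray spectral sequence for $\mc{B}\lra G/P$ reduces the statement to the group $\SL_{J+1}$. For this group we have $H^j[x]=H^j(\PP^J,\bb{S}_{\mu}\mc{R}(u-a))$, for a partition $\mu$ with $\mu_1=u$ and $\mu_J=0$. It therefore suffices to prove the following. If $E$ is a representation of $\GL_J$ whose weights have all their entries between $0$ and $u$, then the associated bundle $\mc{E}=E(\mc{R})$ satisfies
\begin{equation}\label{eq:rough}
 H^j(\PP^J,\mc{E}(e))=0\quad\text{ for }0\leq j<J\text{ and }e<-ju.
\end{equation}
We argue by induction on $j$. The restriction of $\mc{R}$ to any line is $\mc{O}(-1)\oplus\mc{O}^{J-1}$, so that of $\mc{E}$ is a direct sum of line bundles of degree at most $0$. This settles the case $j=0$.

Let $j\geq 1$, let $V=H^0(\PP^J,\mc{O}(1))$, and let $Y$ be the hyperplane defined by a non-zero $f\in V$. We have $\mc{R}|_Y\simeq\mc{R}_Y\oplus\mc{O}_Y$, so $\mc{E}|_Y$ is associated to the restriction of $E$ to $\GL_{J-1}$. By induction, $H^{j-1}(Y,\mc{E}|_Y(e'))=0$ for $e'\leq e+u$. It follows that multiplication by $f^u$ is injective on $H^j(\mc{E}(e))$.

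On the other hand, the natural map $\varphi:\mc{R}\lra(V/\kk f)\oo\mc{O}$ has cokernel $\mc{O}_Y(1)$, so in suitable local bases it is $\operatorname{diag}(f,1,\dots,1)$. Thus $E(\varphi)$ is locally diagonal, with entries $f^w$ where $0\leq w\leq u$. Consequently $f^u:\mc{E}\lra\mc{E}(u)$ factors through $E(\varphi)$, whose target is a trivial bundle. As $0<j<J$, multiplication by $f^u$ is zero on $H^j(\mc{E}(e))$, and \eqref{eq:rough} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
For the lower bound we consider
\[y=\up{x(\lambda,q\sigma)/q}=(1-\sigma,\ \dn{m_{r-1}/q}+1,\ \dots,\ \dn{m_1/q}+1).\]
We have $\pair{y}{\gamma_r}=1$ and $\pair{y}{\gamma_j}\leq -t<0$ for $j<r$, so $y$ is regular with $\ell(y)=r-1$. By Bott's theorem in characteristic zero and semicontinuity, $H^{r-1}[y]\neq 0$. Lemma~\ref{lem:Andersen} gives $H^{r-1}[x(\lambda,q\sigma)]\neq 0$, and the lower bound follows from \eqref{eq:reg-criterion}.

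For the upper bound we let $x=x(\lambda,q\sigma+1)$. By \eqref{eq:reg-criterion}, it suffices to show that $\mc{O}(x-\rho)$ satisfies $(L_r)$. By Corollary~\ref{cor:vanishing}, it is enough to find a power $Q$ of $p$ such that $y=\up{x/Q}$ satisfies
\begin{equation}\label{eq:goal}
 H^i[y+\nu]=0\quad\text{ for all dominant }\nu\text{ with }s=|\nu|<r,\text{ and all }i<J=r-s.
\end{equation}

\smallskip
\noindent{\it Case} (b). We take $Q=q$, so that $y_1=-\sigma\geq -p$ and the other coordinates of $y$ are positive. Lemma~\ref{lem:Bott} then applies to $y+\nu$. Since $\pair{y}{\gamma_r}=0$, we have $\pair{y}{\gamma_j}\leq j-r$, and therefore $\pair{y+\nu}{\gamma_j}\leq 0$ for $j\leq J$. Thus either $y+\nu$ is not regular or $\ell(y+\nu)\geq J$, which proves \eqref{eq:goal}.

\smallskip
\noindent{\it Case} (a). If $q_0=1$ then $\lambda=(m_1)$ and the assertion is \eqref{eq:GR}, so we assume that $q_0>1$. We take $Q=q_0$, and obtain
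\[y=(-b,1,\dots,1,d+1)=x((d),b+1),\quad\text{ where }b=(t+r-1)q/q_0\text{ and }d=\dn{m_1/q_0}.\]
The leading term in the $p$-adic expansion of $d$ is $tq/q_0$, so $\reg(D^d\mc{R})=b-n+2$ by \eqref{eq:GR}. Hence $D^d\mc{R}(b+1-n)$ has no higher cohomology, which by \eqref{eq:P-vs-B} is \eqref{eq:goal} for $\nu=0$.

Suppose now that $s\geq 1$. Then $J<r$, so the first $J$ coordinates of $y+\nu$ do not involve $d$. If $p<n-2$ then $q/q_0\geq r/4$, and we get
\[b\geq r^2/4\geq Js\geq\nu_1+J(\nu_2+\cdots+\nu_J).\]
Lemma~\ref{lem:rough} therefore applies to $y+\nu$, with $a=b+1-\nu_1$ and $u=\nu_2+\cdots+\nu_J$, and it yields \eqref{eq:goal}.

If $p\geq n-2=r-1$ then $b=t+r-1$, and we restrict $y+\nu$ to the subgroup $\SL_{J+1}$ with simple roots $\alpha_1,\dots,\alpha_J$. Its pairings with the coroots of $\gamma_1,\dots,\gamma_J$ are at most $-b+(J-1)+s=-t<0$. Its pairings with the other positive coroots of $\SL_{J+1}$ lie between $1$ and $(J-1)+s=r-1\leq p$. By Lemma~\ref{lem:Bott}, whose proof applies equally to $\SL_2$, the restricted weight has cohomology only in degree $J$. The Leray spectral sequence now gives \eqref{eq:goal}, as in the proof of Lemma~\ref{lem:rough}.
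\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $0\leq s\leq r-1$ we have $a-s>\lambda_1\geq(r-1)\lambda_2$. Applying Lemma~\ref{lem:rough} with $J=r-1$ and $u=\lambda_2$, we get
\begin{equation}\label{eq:low}
 H^j[x(\lambda,a-s)]=0\quad\text{ for }j<r-1\text{ and }0\leq s\leq r-1.
\end{equation}
Since $H^j[x(\lambda,a)]=0$ for $j>r$ by \eqref{eq:P-vs-B}, this proves (3). It follows from \eqref{eq:reg-criterion} and \eqref{eq:low} that $H^{r-1}[x(\lambda,a)]=0$ if and only if $\reg(\bb{W}_{\lambda}\mc{R})\leq a-n+1$. By Theorem~\ref{thm:reg}(a) this is equivalent to $a>(t+n-2)q$, proving (1).

For (2) we use the Euler characteristic, which is the same as in characteristic zero. We have $\pair{x(\lambda,a)}{\gamma_r}=\lambda_1+r-a$. If $a>\lambda_1+r$, then $x(\lambda,a)$ is regular with $\ell(x(\lambda,a))=r$, so
\[\dim H^r(\mc{B},\mc{L})-\dim H^{r-1}(\mc{B},\mc{L})>0.\]
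If $a=\lambda_1+r$ then this difference is zero, and (2) follows from (1).
\end{proof}

\section{Cohomology near one wall}\label{sec:wall}

In this section $G$ has arbitrary type. We first treat the lowest alcoves, where Corollary~\ref{cor:vanishing} is all that is needed.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Let $y=\up{x/q}$. By \eqref{eq:estimates} we have $\pair{y+\nu}{\alpha}\geq -p$ for all $\alpha>0$ and all dominant $\nu$, so Lemma~\ref{lem:Bott} applies to $y+\nu$. If $\alpha$ is one of the $\ell$ roots in the statement and $|\nu|\leq N$, then
\[\pair{y+\nu}{\alpha}<-M+h+cN=0.\]
It follows that $H^i[y+\nu]=0$ for $i<\ell$ and $|\nu|\leq N$. For $m\leq N$, the weights with $|\nu|>N$ impose no condition in $(L_m)$. Thus $\mc{O}(y-\rho)$ satisfies $(L_{\ell})$, and it satisfies $(L_{\ell+1})$ provided that $H^{\ell}[y]=0$.

Corollary~\ref{cor:vanishing} and Lemma~\ref{lem:Andersen} now show that $H^i[x]=0$ for $i<\ell$, and that $H^{\ell}[x]\neq 0$ if and only if $H^{\ell}[y]\neq 0$. The remaining positive roots other than $\beta$ pair positively with $y$. By Lemma~\ref{lem:Bott}, $H^{\ell}[y]\neq 0$ is then equivalent to $\pair{y}{\beta}>0$, which proves (1).

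The weight $-x$ satisfies the same hypotheses, with $N-1-\ell$ in place of $\ell$, and $\up{-x/q}=-\dn{x/q}$. Applying the above to $-x$ and using \eqref{eq:Serre}, we obtain (2) and the vanishing of $H^i[x]$ for $i>\ell+1$.
\end{proof}

In general a line bundle has cohomology in many degrees, and Corollary~\ref{cor:vanishing} and its dual only bound the lowest and the highest of them. To reach a degree $i$ in between, we cut the line bundle into two complexes, and apply $(U_{i-1})$ to one and $(L_{i+1})$ to the other.

\begin{lemma}\label{lem:cut}
Suppose that $p>2h$. Let $\Omega$ be either an alcove $A^-$, or the union of two adjacent alcoves $A^-,A^+$ as in {\rm(D3)} and their common open face. Let $z\in A^-$ be a weight and let $i\in\bb{Z}$. There is a distinguished triangle
\begin{equation}\label{eq:triangle}
 \mc{G}'\lra\mc{O}(z-\rho)\lra\mc{G}''\overset{+1}{\lra}
\end{equation}
of bounded complexes of quasi-coherent sheaves with the following properties.
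\begin{enumerate}
 \item[(a)] For every weight $w\in\Omega$ we have $H^j(\mc{G}'_w)=0$ for $j>i$, and $H^j(\mc{G}''_w)=0$ for $j<i$.
 \item[(b)] If $w\in\Omega$ and $H^i[w]=0$, then $H^i(\mc{G}'_w)=H^i(\mc{G}''_w)=0$.
 \item[(c)] For every weight $w$ we have $H^j(\mc{G}'_w)=0$ for $j>i+N$, and $H^j(\mc{G}''_w)=0$ for $j\leq i-N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C=R\Gamma(\mc{O}(z-\rho))$. We take \eqref{eq:triangle} to be the triangle in $D^b(\mc{C}_z)$ which corresponds under (D1) to the truncation triangle $\tau_{\leq i}C\lra C\lra\tau_{>i}C$.

For (a), suppose that $\mc{G}\in D^b(\mc{C}_z)$ and that $R\Gamma(\mc{G})$ lies in degrees between $a$ and $b$. By (D2), the same holds for $R\Gamma(\mc{G}_w)$ when $w$ is in the closure of $A^-$. By (D3), $R\Gamma(\mc{G}_w)$ lies in degrees between $a-1$ and $b$ when $w\in A^+$. We apply this to $\mc{G}'$ with $b=i$, and to $\mc{G}''$ with $a=i+1$.

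Part (b) follows from the exact sequence
\[H^{i-1}(\mc{G}''_w)\lra H^i(\mc{G}'_w)\lra H^i[w]\lra H^i(\mc{G}''_w)\lra H^{i+1}(\mc{G}'_w),\]
whose outer terms vanish by (a).

For (c), it suffices to show that $\tau_{>i}\mc{G}'=0$ and $\tau_{\leq i-N}\mc{G}''=0$. Consider the natural maps
\[\mc{G}'\lra\tau_{>i}\mc{G}'\qquad\text{and}\qquad\tau_{\leq i-N}\mc{G}''\lra\mc{G}''.\]
The functor $R\Gamma$ sends each of them to a map from a complex in degrees $\leq i$ to a complex in degrees $>i$, and such a map is zero. By (D1) both natural maps are zero. Since they are the identity on the cohomology sheaves of the truncations, the truncations vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one-wall}]
Write $y^+=\up{x/q}$ and $y^-=\dn{x/q}$. In view of Lemma~\ref{lem:Andersen}, we assume that $H^i[y^+]=H^i[y^-]=0$, and we prove that $H^i[x]=0$.

There is more than one positive root, so for some $\alpha>0$ the number $\pair{x/q}{\alpha}$ has distance at least $M$ from $p\bb{Z}$. Hence $p\geq 2M>2h$. Remove all the walls that are not near $x/q$, and let $\Omega$ be the connected component of the remaining set which contains $x/q$. At most one wall meets $\Omega$, so $\Omega$ is as in Lemma~\ref{lem:cut}. By \eqref{eq:estimates} we have
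\begin{equation}\label{eq:window}
 y^++\nu\in\Omega\quad\text{and}\quad y^--\nu\in\Omega\qquad\text{ for all dominant }\nu\text{ with }|\nu|\leq N.
\end{equation}

Consider the triangle \eqref{eq:triangle}. We claim that $\mc{G}'_{y^-}$ satisfies $(U_{i-1})$ and that $\mc{G}''_{y^+}$ satisfies $(L_{i+1})$. This means that for every dominant $\nu$,
\[H^j(\mc{G}'_{y^--\nu})=0\ \text{ for }j\geq i+|\nu|,\qquad H^j(\mc{G}''_{y^++\nu})=0\ \text{ for }j\leq i-|\nu|.\]
For $\nu=0$ this follows from parts (a) and (b) of Lemma~\ref{lem:cut}. For $1\leq|\nu|\leq N$ it follows from (a) and \eqref{eq:window}, and for $|\nu|>N$ it follows from (c).

We now apply $\Phi$ to \eqref{eq:triangle} and twist by $x-qz$. By \eqref{eq:Phi}, the result is a distinguished triangle
\[\Phi(\mc{G}'_{y^-})(x-qy^-)\lra\mc{O}(x-\rho)\lra\Phi(\mc{G}''_{y^+})(x-qy^+)\overset{+1}{\lra}.\]
The weights $x-qy^-$ and $qy^+-x$ are dominant. By Proposition~\ref{prop:Phi} and Lemma~\ref{lem:Mumford}, the first term satisfies $(U_{i-1})$ and the third satisfies $(L_{i+1})$. Neither of them has cohomology in degree $i$, so $H^i[x]=0$.
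\end{proof}

We end with the two examples announced in the introduction. In both of them $G=\SL_4$.

\begin{example}\label{ex:two-walls}
Let $q>1$, let $b$ be an integer with $M<b<p-M$, and let $x=(-1,bq,1)$. Exactly two walls are near $x/q$, namely $\pair{-}{\alpha_1}=0$ and $\pair{-}{\alpha_3}=0$. The weights $\up{x/q}=(0,b,1)$ and $\dn{x/q}=(-1,b,0)$ each have a zero coordinate, so they have no cohomology. However $x$ is regular, so its Euler characteristic is non-zero and \eqref{eq:law} fails.
\end{example}

\begin{example}\label{ex:alcove}
Let $p\geq 3$, let $2\leq b\leq p-1$, and let $y=(-p-1,\ p+1-b,\ b)$. This weight is orthogonal to the highest root $\beta$. We claim that
\begin{equation}\label{eq:example}
 H^2[y]\neq 0\quad\text{and}\quad H^3[y]\neq 0.
\end{equation}
Let $\pi$ be the $\PP^1$-fibration of $\mc{B}$ associated to $\alpha_1$. Consider the weights
\[y'=s_1y=(p+1,-b,b),\qquad y''=y'-\alpha_1=(p-1,1-b,b),\]
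and the bundles
\[\mc{W}=R^1\pi_*\mc{O}(y-\rho),\qquad\mc{S}=\pi_*\mc{O}(y'-\rho),\qquad\mc{K}=\pi_*\mc{O}(y''-\rho).\]
Up to a common twist, they are $D^p\mc{E}$, $\Sym^p\mc{E}$ and $\Sym^{p-2}\mc{E}\oo\det\mc{E}$, for a bundle $\mc{E}$ of rank two. The natural map $D^p\mc{E}\lra\Sym^p\mc{E}$ gives an exact sequence
\[0\lra\mc{K}\lra\mc{W}\lra\mc{S}\lra\mc{K}\lra 0.\]
By Lemma~\ref{lem:Bott}, $\mc{S}$ has no cohomology, and $\mc{K}$ has non-zero cohomology exactly in degree one. Therefore $H^1(\mc{W})\simeq H^1(\mc{K})\simeq H^2(\mc{W})$. Since $H^j[y]=H^{j-1}(\mc{W})$, this proves \eqref{eq:example}. There are three consequences.
\begin{itemize}
 \item The roundings of $y/p$ are $(-1,1,1)$ and $(-2,0,0)$. For $q\geq p^2$, those of $y/q$ are $(0,1,1)$ and $(-1,0,0)$. Neither $y$ nor any of these four weights is regular, so $(*)$ is false.
 \item Suppose that $b\geq M$ and $p+1-b\geq M$. For every $q$, the weight $x=qy$ satisfies the hypotheses of Theorem~\ref{thm:explicit} with $(p+1)q$ in place of $pq$. The conclusion would be that $x$ has no cohomology, contrary to \eqref{eq:example} and Lemma~\ref{lem:Andersen}.
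 \item For $\lambda=(p-1,p-b,0)$ we have $q=1$, $\sigma=p+1$ and $y=x(\lambda,p+2)$. By \eqref{eq:reg-criterion}, $\reg(\bb{W}_{\lambda}\mc{R})\geq p$, whereas $q\sigma-n+2=p-1$.
\end{itemize}
\end{example}

\end{document}
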